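\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\BB}{\mathcal B}
\newcommand{\Sph}{\mathcal S}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Orthogonal orbits of roots]{Orthogonal orbits of roots and symmetries of Coxeter graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F55, 20F36}

\begin{document}

\begin{abstract}
Let $G$ be a group of symmetries of a Coxeter graph $\Gamma$, and let $E$ be a vector space with a basis indexed by the positive roots of $\Gamma$. The positive roots of the fixed Coxeter group $W^G$ index a linearly independent family in $E^G$. Geneste, H\'ee and Paris classified the pairs $(\Gamma,G)$ for which this family spans $E^G$. We give a short proof of their classification. In the connected case we find a root whose products with all the roots are bounded integers, which forces $\Gamma$ to be simply laced with positive semidefinite form. The converse needs one longest element or one translation. No root system is enumerated.
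\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The Lawrence--Krammer representation, through which Bigelow \cite{Big} and Krammer \cite{Kra} established the linearity of braid groups, has a basis indexed by the positive roots of type $A$. Cohen--Wales \cite{CW} and Digne \cite{Dig} found its analogue for the simply laced Coxeter graphs of spherical type, and Paris \cite{Par} for the finite simply laced graphs without triangles. Digne reached the types $B_n$, $F_4$ and $G_2$ by passing to the vectors fixed by a symmetry of the graph, and Castella \cite{Cas} developed this construction for general groups of symmetries.

It is natural to ask when the space of fixed vectors is again indexed by positive roots, namely those of the fixed Coxeter group. Geneste--H\'ee--Paris \cite{GHP} gave the complete answer. Their proof restricts the graph by studying an equivalence relation on the roots, removes five more cases with explicit roots, and checks the surviving cases by computing orbits of roots type by type. The aim of this note is to replace each of these three parts by a short uniform argument.

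\subsection{Statements}

Let $\Gamma$ be a Coxeter graph with vertex set $S$, possibly infinite, and arbitrary labels. Let $W$ be its Coxeter group, $\Phi$ its root system, and $G$ a group of symmetries of $\Gamma$. Let $E$ be a vector space over a field $\K$ with basis $\{e_\alpha \mid \alpha\in\Phi^+\}$. The fixed subgroup $W^G$ is a Coxeter group, and its set $\hat\Phi^+$ of positive roots indexes a linearly independent subset $\hat\BB$ of $E^G$ (see Section \ref{sec:def}). Following \cite{GHP}, we say that $(\Gamma,G)$ has the \emph{$\hat\Phi^+$-basis property} when $\hat\BB$ spans $E^G$. We handle this property through the following criterion.

\begin{thm}\label{thm:crit}
For any pair $(\Gamma,G)$ the following are equivalent.
\begin{itemize}
\item[(a)] $(\Gamma,G)$ has the $\hat\Phi^+$-basis property.
\item[(b)] Distinct roots in the same finite $G$-orbit are orthogonal.
\item[(c)] No edge joins two vertices of the same finite $G$-orbit, and every positive root with finite $G$-orbit is sent to a negative root by some element of $W^G$.
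\end{itemize}
\end{thm}

The two reductions \cite[Theorems 1.1 and 1.2]{GHP} follow at once from (b). Write $\Gamma_\fin$ for the full subgraph on the vertices with finite orbit. For a connected component $\Delta$ of $\Gamma_\fin$, write $G_\Delta$ for the group of symmetries of $\Delta$ induced by its stabilizer in $G$.

\begin{thm}[Geneste--H\'ee--Paris]\label{thm:red}
The $\hat\Phi^+$-basis property holds for $(\Gamma,G)$ if and only if it holds for $(\Delta,G_\Delta)$ for every connected component $\Delta$ of $\Gamma_\fin$.
\end{thm}

The property is automatic for the trivial group, so what remains is the main theorem \cite[Theorem 1.3]{GHP}. Vertices of spherical and affine graphs are numbered as in the plates of Bourbaki \cite{Bou}, the additional affine vertex being $s_0$. We also need three infinite graphs with unlabelled edges. The graphs $A_\infty$ and ${}_\infty A_\infty$ are the paths $(s_i)_{i\ge1}$ and $(s_i)_{i\in\Z}$. The graph $D_\infty$ is the path $(s_i)_{i\ge2}$ together with a vertex $s_1$ joined to $s_3$.

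\begin{thm}[Geneste--H\'ee--Paris]\label{thm:main}
Let $\Gamma$ be connected, and let $G$ be a non-trivial group of symmetries with finite orbits on $S$. The pairs $(\Gamma,G)$ having the $\hat\Phi^+$-basis property are, up to isomorphism, exactly the following.
\begin{itemize}
\item[(i)] $A_{2m+1}$ $(m\ge1)$, with $G$ generated by $s_i\mapsto s_{2m+2-i}$.
\item[(ii)] $D_m$ $(m\ge4)$, with $G$ generated by the transposition $(s_{m-1}\ s_m)$.
\item[(iii)] $D_4$, with $G$ the alternating or the symmetric group on $\{s_1,s_3,s_4\}$.
\item[(iv)] $E_6$, with $G$ generated by $(s_1\ s_6)(s_3\ s_5)$.
\item[(v)] $\tilde A_{2m+1}$ $(m\ge1)$, with $G$ fixing $s_0$ and acting as in {\rm(i)}.
\item[(vi)] $\tilde D_m$ $(m\ge4)$, with $G$ fixing $s_0$ and acting as in {\rm(ii)}.
\item[(vii)] $\tilde D_4$, with $G$ fixing $s_0$ and acting as in {\rm(iii)}.
\item[(viii)] $\tilde E_6$, with $G$ fixing $s_0$ and acting as in {\rm(iv)}.
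\item[(ix)] ${}_\infty A_\infty$, with $G$ generated by $s_i\mapsto s_{-i}$.
\item[(x)] $D_\infty$, with $G$ generated by the transposition $(s_1\ s_2)$.
\end{itemize}
\end{thm}

\subsection{Earlier work}

No result of \cite{GHP} is assumed below, but several of its ideas are reused. In the numbering of its arXiv version, our Lemma \ref{lem:F} is its Lemma 3.2, the implication (a)$\Rightarrow$(b) follows its Lemmas 4.2 and 4.14, and our Lemmas \ref{lem:unit} and \ref{lem:edge} are variants of its Lemmas 4.15 and 4.16.

Theorem \ref{thm:crit} is close to the classical theory of folding. For the relation between folded roots and orbits of roots in the simply laced case, orthogonal orbits in particular, see Stembridge \cite{Stem} and Hubery \cite[Proposition 4]{Hub}. The use of the longest element to reach simple roots goes back to Steinberg \cite[\S11]{Stei} and Carter \cite[\S13.2]{Car}. The averaging in Subsection \ref{sub:type} adapts the usual proof that a finite Coxeter group has a positive definite form \cite[Chap.~V, \S4]{Bou}.

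The simplification comes from three steps. Lemma \ref{lem:bound}, followed by averaging, replaces the study of the equivalence relation (4.5 to 4.13 in \cite{GHP}). Lemma \ref{lem:special} replaces the examination of affine symmetries (4.18). Lemma \ref{lem:suff} replaces the computation of orbits (4.19 to 4.23).

\subsection{Organization of the paper}

Section \ref{sec:prel} lists the standard facts that we use, and Section \ref{sec:def} recalls the construction of $\hat\BB$. All the proofs of the above theorems are in Section \ref{sec:proofs}. The central step, carried out in Subsection \ref{sub:type}, is the following.

\begin{prop}\label{prop:type}
Let $\Gamma$ and $G$ be as in Theorem \ref{thm:main}, and assume the $\hat\Phi^+$-basis property. Then $\Gamma$ is simply laced, and it is spherical, affine, or one of $A_\infty$, ${}_\infty A_\infty$, $D_\infty$.
\end{prop}

\section{Preliminaries}\label{sec:prel}

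\subsection{Root systems}

Let $(m_{s,t})$ be the Coxeter matrix of $\Gamma$. Thus $s$ and $t$ are adjacent when $m_{s,t}\ge3$, and $\Gamma$ is \emph{simply laced} when $m_{s,t}=3$ on every edge. Equip $V=\bigoplus_{s\in S}\R\alpha_s$ with the symmetric form
\[
\ip{\alpha_s}{\alpha_t}=-2\cos(\pi/m_{s,t}),\qquad\text{where }\pi/\infty=0 .
\]
The group $W$ acts faithfully on $V$ by $s(x)=x-\ip{\alpha_s}{x}\alpha_s$ and preserves the form. The \emph{roots} are the vectors $w(\alpha_s)$. Each root $\alpha$ satisfies $\ip\alpha\alpha=2$, its reflection $r_\alpha\colon x\mapsto x-\ip\alpha x\alpha$ belongs to $W$, and its coordinates are all $\ge0$ or all $\le 0$. This gives the partition $\Phi=\Phi^+\sqcup\Phi^-$.

A subset $X\subset S$ determines a full subgraph $\Gamma_X$, a subgroup $W_X$ and a subspace $V_X$, and $\Phi_X=\Phi\cap V_X$ is the root system of $\Gamma_X$. Elements of $W_X$ change only the coordinates indexed by $X$, so a positive root that one of them makes negative lies in $\Phi_X$. If $W_X$ is finite, its longest element $u_X$ sends $\Phi_X^+$ to $\Phi_X^-$. References for these facts are \cite{Deo} and \cite[Chap.~5]{Hum}.

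A finite graph is \emph{spherical} if its form is positive definite, or equivalently if its Coxeter group is finite. It is \emph{affine} if its form is positive semidefinite and degenerate.

\begin{prop}[{\cite[\S\S2.4--2.7]{Hum}}]\label{prop:ADE}
Every proper full subgraph of a connected spherical or affine graph is spherical. The connected simply laced spherical graphs are $A_m$ $(m\ge1)$, $D_m$ $(m\ge4)$, $E_6$, $E_7$, $E_8$. The connected simply laced affine graphs are $\tilde A_m$ $(m\ge2)$, $\tilde D_m$ $(m\ge4)$, $\tilde E_6$, $\tilde E_7$, $\tilde E_8$.
\end{prop}

For the next statement see \cite[Planches]{Bou}, \cite[Proposition 6.3]{Kac} and \cite[\S4.8, \S6.5]{Hum}, respectively.

\begin{prop}\label{prop:aff}
Let $\Gamma$ be connected, simply laced and affine, and put $\Phi_0=\Phi_{S\setminus\{s_0\}}$.
\begin{itemize}
\item[(1)] The radical of the form is spanned by a vector $\delta=\sum d_s\alpha_s$, where the $d_s$ are positive integers and $d_{s_0}=1$. The symmetries of $\Gamma$ fix $\delta$ and act transitively on the \emph{special} vertices, that is, those with $d_s=1$.
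\item[(2)] $\Phi=\Phi_0+\Z\delta$.
\item[(3)] Every $W$-orbit in $\{f\in V^*\mid f(\delta)=1\}$ contains exactly one element that is non-negative on all the $\alpha_s$.
\end{itemize}
\end{prop}

\subsection{Symmetries}

A \emph{symmetry} is a permutation of $S$ that preserves the Coxeter matrix. The group $G$ acts on $W$ by automorphisms and on $V$ by the isometries $g(\alpha_s)=\alpha_{g(s)}$, and it preserves $\Phi^+$. The subgroup $W^G$ consists of the elements of $W$ that commute with $G$ on $V$. It contains $u_X$ whenever $X$ is $G$-stable and $W_X$ is finite.

A root has finite $G$-orbit if and only if it is a root of $\Gamma_\fin$. Indeed, the supports of the roots in a finite orbit form a finite $G$-stable set of vertices, and conversely $G$ acts on a finite union of finite orbits through a finite group.

Let $\Sph$ be the set of $G$-orbits $X\subset S$ with $W_X$ finite. For $X\in\Sph$ put $\omega_X=\{\alpha_s\mid s\in X\}$ and $\hat\alpha_X=\sum_{s\in X}\alpha_s$.

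\begin{thm}[H\'ee \cite{Hee}, M\"uhlherr \cite{Muh}]\label{thm:HM}
The elements $u_X$, $X\in\Sph$, generate $W^G$ and form a Coxeter system for it.
\end{thm}

H\'ee \cite{Hee} also shows that $\hat\Phi=\{w(\hat\alpha_X)\mid w\in W^G,\ X\in\Sph\}$ is a root system for $W^G$. Its positive part $\hat\Phi^+$ consists of its vectors with non-negative coordinates.

\section{Definition of $\hat\BB$}\label{sec:def}

Let $\Omega_\fin$ be the set of finite $G$-orbits in $\Phi^+$. The vectors $\hat e_\omega=\sum_{\alpha\in\omega}e_\alpha$, $\omega\in\Omega_\fin$, form a basis of $E^G$. For $w\in W^G$ and $X\in\Sph$, the set $w(\omega_X)$ is a $G$-orbit. Its roots therefore have a common sign, and their sum is $w(\hat\alpha_X)$.

\begin{lem}\label{lem:F}
The orbit $w(\omega_X)$ depends only on the vector $w(\hat\alpha_X)$.
\end{lem}

\begin{proof}
It suffices to show that $w(\hat\alpha_X)=\hat\alpha_Y$, with $Y\in\Sph$, implies $w(\omega_X)=\omega_Y$. The roots in $w(\omega_X)$ have a common sign and add up to $\hat\alpha_Y$, so they lie in the convex cone spanned by $\omega_Y$. The same reasoning applies to $w^{-1}$. Hence $w$ maps the cone spanned by $\omega_X$ onto the cone spanned by $\omega_Y$, and so matches their extremal rays. Each of these rays contains exactly one root.
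\end{proof}

We obtain a map $F\colon\hat\Phi^+\to\Omega_\fin$, $w(\hat\alpha_X)\mapsto w(\omega_X)$. It is injective, because $\hat\alpha$ is the sum of the elements of $F(\hat\alpha)$. By definition $\hat\BB=\{\hat e_{F(\hat\alpha)}\mid\hat\alpha\in\hat\Phi^+\}$. The $\hat\Phi^+$-basis property thus means that $F$ is onto, that is:
\begin{equation}\label{eq:P}
\begin{gathered}
\text{every positive root with finite $G$-orbit equals $w(\alpha_s)$}\\
\text{for some $w\in W^G$, $X\in\Sph$ and $s\in X$.}
\end{gathered}
\end{equation}

\begin{rem}
In \cite{GHP} the definition is given for any $G$-symmetric reduced root basis in the sense of \cite{Hee}. For each of these, positive roots correspond bijectively to reflections \cite{Hee}, and $u_X(\omega_X)=-\omega_X$. So \eqref{eq:P} says that every reflection with finite $G$-orbit is conjugate under $W^G$ to an element of some $X\in\Sph$. This does not involve the root basis, and we lose nothing by using the canonical one.
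\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:crit}}

(a)$\Rightarrow$(b). Suppose that two vertices $s,t$ in the same finite orbit are adjacent. Then $s(\alpha_t)=\alpha_t+\lambda\alpha_s$, with $\lambda>0$, is a positive root with finite orbit. By \eqref{eq:P} there are $w\in W^G$ and $p\in S$ with $w(\alpha_t)+\lambda w(\alpha_s)=\alpha_p$. The roots $w(\alpha_t)$ and $w(\alpha_s)$ lie in one $G$-orbit, so they have the same sign. Both are then multiples of $\alpha_p$, although they are linearly independent. This contradiction shows that each $\omega_X$, $X\in\Sph$, consists of pairwise orthogonal roots. By \eqref{eq:P}, every finite orbit of roots has the form $\pm w(\omega_X)$, which gives (b).

(b)$\Rightarrow$(c). The first assertion is (b) for the roots $\alpha_s$. If $\alpha$ has finite orbit $\omega$, then the reflections $r_\beta$, $\beta\in\omega$, commute. Their product lies in $W^G$ and sends $\alpha$ to $-\alpha$.

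(c)$\Rightarrow$(a). Let $\alpha\in\Phi^+$ have finite orbit. By (c) and Theorem \ref{thm:HM}, applying suitable generators $u_X$ one after another makes $\alpha$ negative. Consider the first change of sign. It gives $w\in W^G$ and $X\in\Sph$ such that $w(\alpha)$ is positive and $u_Xw(\alpha)$ is negative. Hence $w(\alpha)\in\Phi_X^+$. Since $\Gamma_X$ has no edge, $\Phi_X^+=\omega_X$, and \eqref{eq:P} follows. \qed

\subsection{Proof of Theorem \ref{thm:red}}

The roots with finite orbit are the roots of the components $\Delta$ of $\Gamma_\fin$. Let $\alpha$ be a root of $\Delta$ and let $g\in G$. If $g$ does not stabilize $\Delta$, then $g(\alpha)$ is a root of another component and is orthogonal to $\alpha$. So condition (b) holds for $(\Gamma,G)$ exactly when it holds for all the pairs $(\Delta,G_\Delta)$. \qed

\subsection{Proof of Proposition \ref{prop:type}}\label{sub:type}

We keep the hypotheses of the proposition throughout this subsection. All orbits of roots are finite, so Theorem \ref{thm:crit} gives
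\begin{equation}\label{eq:O}
g(\alpha)=\alpha\quad\text{or}\quad\ip{\alpha}{g(\alpha)}=0\qquad(\alpha\in\Phi,\ g\in G).
\end{equation}

\begin{lem}\label{lem:unit}
If $g\in G$ fixes a root $\alpha$ and moves a root $\beta$, then $\ip\alpha\beta\in\{0,\pm1\}$.
\end{lem}

\begin{proof}
By \eqref{eq:O}, if $g$ moves a root $\gamma$, then $\ip{\gamma-g(\gamma)}{\gamma-g(\gamma)}=4$. Suppose that $k=\ip\alpha\beta$ is non-zero, and take $\gamma=r_\beta(\alpha)=\alpha-k\beta$. Then $\gamma-g(\gamma)=-k(\beta-g(\beta))\ne0$, and so $4=4k^2$.
\end{proof}

\begin{lem}\label{lem:edge}
Some $g\in G$ fixes one end of an edge and moves the other.
\end{lem}

\begin{proof}
Among all paths joining two distinct vertices of the same orbit, choose a shortest one, $t_0,\dots,t_\ell$, and choose $g\in G$ with $g(t_0)=t_\ell$. By minimality, $t_0,\dots,t_{\ell-1}$ lie in pairwise different orbits. Their set $T$ is the support of the positive root $\alpha=t_{\ell-1}\cdots t_1(\alpha_{t_0})$. If $T$ and $g(T)$ were disjoint, the edge from $t_{\ell-1}\in T$ to $t_\ell\in g(T)$ would give $\ip\alpha{g(\alpha)}<0$, against \eqref{eq:O}. So $g$ sends some vertex of $T$ into $T$, and therefore fixes it. As $g$ moves $t_0$ and $\Gamma$ is connected, the required edge exists.
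\end{proof}

\begin{lem}\label{lem:bound}
There is a vertex $c$ such that $\ip{\alpha_c}\gamma\in\{0,\pm1,\pm2\}$ for every $\gamma\in\Phi$.
\end{lem}

\begin{proof}
Take $g\in G$ and adjacent vertices $c,a$ with $g(c)=c$ and $g(a)\ne a$. Lemma \ref{lem:unit} gives $\ip{\alpha_c}{\alpha_a}=-1$, so $\beta=c(\alpha_a)=\alpha_a+\alpha_c$ is a root. Thus $\alpha_c$ is a root fixed by $g$, and it is also the difference $\beta-\alpha_a$ of two roots moved by $g$. If $g$ moves $\gamma$, apply Lemma \ref{lem:unit} to $\alpha_c$ and $\gamma$. If $g$ fixes $\gamma$, apply it to $\gamma$ and each of $\beta$ and $\alpha_a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:type}]
Let $c$ be as in Lemma \ref{lem:bound}. Since the form is $W$-invariant,
\begin{equation}\label{eq:bound}
\ip\beta\gamma\in\{0,\pm1,\pm2\}\qquad(\beta\in W\alpha_c,\ \gamma\in\Phi).
\end{equation}

Let $Y\subset S$ be finite and connected, with $c\in Y$. Let $\Lambda$ be the set of linear forms $\ip\beta\cdot$ on $V_Y$, where $\beta\in W_Y\alpha_c$. By \eqref{eq:bound} these forms take only finitely many values on the basis of $V_Y$, so $\Lambda$ is finite. The group $W_Y$ permutes $\Lambda$. Hence
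\[
B(x,y)=\sum_{\lambda\in\Lambda}\lambda(x)\lambda(y)
\]
is a $W_Y$-invariant positive semidefinite form on $V_Y$, and $B(\alpha_c,\alpha_c)>0$. Invariance under $s\in Y$ gives $B(\alpha_s,x)=\kappa_s\ip{\alpha_s}x$, where $\kappa_s=\frac12B(\alpha_s,\alpha_s)$. Symmetry gives $\kappa_s=\kappa_t$ for adjacent $s,t$. So $B=\kappa_c\ip\cdot\cdot$ with $\kappa_c>0$. Every finite set of vertices lies in some such $Y$, and therefore every finite full subgraph of $\Gamma$ is spherical or affine.

By Lemma \ref{lem:edge}, $\Gamma$ has at least three vertices. Each edge is then spherical by Proposition \ref{prop:ADE}, so no label is $\infty$. Suppose that $\alpha_s\in W\alpha_c$ and that $t$ is adjacent to $s$. By \eqref{eq:bound}, $2\cos(\pi/m_{s,t})$ is an integer, so $m_{s,t}=3$ and $\alpha_t=st(\alpha_s)\in W\alpha_c$. Induction on the distance from $c$ shows that $\Gamma$ is simply laced. This completes the proof when $S$ is finite.

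Let $S$ be infinite. Each finite connected full subgraph lies properly in arbitrarily large ones, so it has type $A$ or $D$ by Proposition \ref{prop:ADE}. Thus $\Gamma$ is a tree with at most one branch vertex. If there is one, it has three neighbours, two of which are leaves. Hence $\Gamma$ is $A_\infty$, ${}_\infty A_\infty$ or $D_\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{lem}\label{lem:special}
Let $\Gamma$ be connected, simply laced and affine. If $(\Gamma,G)$ has the $\hat\Phi^+$-basis property, then $G$ fixes a special vertex.
\end{lem}

\begin{proof}
By Proposition \ref{prop:aff}, the image $\bar\Phi$ of $\Phi$ in the Euclidean space $\bar V=V/\R\delta$ is a finite root system, and $G$ acts on it. By \eqref{eq:O}, the product of a root with the sum of its $G$-orbit is $2$. So no root of $\bar\Phi$ is orthogonal to $\bar V^G$, and $\bar V^G$ contains a vector lying on no reflecting hyperplane. The group $G$ stabilizes the chamber of this vector, and hence permutes the corresponding simple roots of $\bar\Phi$.

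Lift each of these simple roots to the smallest positive root in its fibre, which is a coset of $\Z\delta$. We get roots $\beta_1,\dots,\beta_n$ that are permuted by $G$. Together with $\delta$ they form a basis of $V$ in which all roots have integer coordinates. Let $f\in V^*$ be the coordinate along $\delta$. Then $f$ is $G$-invariant, $f(\delta)=1$ and $f(\Phi)\subset\Z$.

The orbit $Wf$ is $G$-stable. By Proposition \ref{prop:aff}\,(3) it has a unique element $f'$ that is non-negative on all the $\alpha_s$, and by uniqueness $f'$ is $G$-invariant. Now
\[
\sum_{s\in S}d_sf'(\alpha_s)=1,
\]
and the $f'(\alpha_s)$ are non-negative integers. So $f'(\alpha_s)\ne0$ for exactly one vertex $s$. This vertex is special and is fixed by $G$.
\end{proof}

\begin{lem}\label{lem:suff}
Every pair listed in Theorem \ref{thm:main} has the $\hat\Phi^+$-basis property.
\end{lem}

\begin{proof}
We check condition (c) of Theorem \ref{thm:crit}. In every case $\Gamma$ is connected and bipartite, and $G$ fixes a vertex. So $G$ preserves each of the two parts, and no edge joins two vertices of the same orbit. Let $\alpha\in\Phi^+$.

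Suppose that $\Gamma$ is not affine. Then all its finite full subgraphs are spherical. Choose a finite $G$-stable set $Y$ containing the support of $\alpha$. The element $u_Y\in W^G$ makes $\alpha$ negative.

Suppose that $\Gamma$ is affine. For $\beta\in\Phi_0$ we have $r_\beta r_{\beta+\delta}(x)=x-\ip\beta x\delta$. Multiplying these elements over all $\beta\in\Phi_0^+$, we see that $W$ contains
\[
\tau\colon x\mapsto x-\ip{2\rho}x\delta,\qquad\text{where }2\rho=\sum_{\beta\in\Phi_0^+}\beta .
\]
As $G$ fixes $s_0$, it fixes $\rho$, and so $\tau\in W^G$. We have $\ip{2\rho}{\alpha_s}=2$ for all $s\ne s_0$, so $\rho$ is orthogonal to no root of $\Phi_0$. By Proposition \ref{prop:aff}\,(2), $\ip{2\rho}\alpha\ne0$. Therefore $\tau^k(\alpha)=\alpha-k\ip{2\rho}\alpha\delta$ is negative for a suitable $k\in\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Lemma \ref{lem:suff}, it remains to show that a pair with the $\hat\Phi^+$-basis property is in the list. Proposition \ref{prop:type} gives the possible graphs, and by Theorem \ref{thm:crit} no edge joins two vertices of the same orbit.

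Let $\Gamma$ be spherical. The graphs $A_1$, $E_7$, $E_8$ have only the trivial symmetry, and the flip of $A_{2m}$ exchanges two adjacent vertices. The symmetry group of $D_4$ is the symmetric group on its leaves. Each of the remaining graphs has exactly one non-trivial symmetry. This leaves (i)--(iv).

Let $\Gamma$ be affine. By Lemma \ref{lem:special} and Proposition \ref{prop:aff}\,(1), we may assume that $G$ fixes $s_0$. Then $G$ acts faithfully on the connected spherical graph $\Gamma_{S\setminus\{s_0\}}$, with no edge inside an orbit. By the preceding paragraph this action is one of (i)--(iv), which gives (v)--(viii).

Let $\Gamma$ be infinite. The graph $A_\infty$ has only the trivial symmetry, and $D_\infty$ gives (x). For ${}_\infty A_\infty$, the finiteness of the orbits excludes non-trivial translations, so $G$ is generated by one reflection of the path. This reflection does not exchange adjacent vertices, so it fixes a vertex, and we are in case (ix).
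\end{proof}

\end{document}
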